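\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\E}{\mathrm{E}}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{Threshold and Critical Behavior of Bose-Einstein Condensation in Competitive Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a rigorous analysis of the competition process of Shimazaki and Niebur, in which one player of random ability enters at each step. The process condenses, but not where the Bose integral predicts. At every temperature the critical amount of resources lies strictly below the Bose value, by at most the stake of one entrant. The chemical potential nevertheless has exactly the critical exponent of the ideal Bose gas. The whole condensate belongs to the ablest player. Near the threshold its mean share vanishes linearly, while its typical share is exponentially small in the inverse distance to the threshold. We discuss consequences for genetics, ecology and economy.
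\end{abstract}

\maketitle

A population that keeps receiving newcomers can behave in two ways. Either every player is diluted by later arrivals, or a finite part of the resources stays with players of unbounded age. Following the network model of Bianconi \& Barab\'asi \cite{BB}, Shimazaki \& Niebur described the change from one behavior to the other as Bose-Einstein condensation (BEC) in a multiplicative process \cite{SN}. They replaced its fluctuating normalization by a time average, obtained a Bose equation, and compared it with simulations. That equation is exact for Kingman's selection-mutation model \cite{Kingman78}, where each generation receives the whole ability distribution rather than one sample from it. The closest rigorous work with disorder that we know is Yuan's \cite{Yuan}, in which the mutation probabilities are random and the mutant distribution is fixed. It gives an implicit condensation criterion and shows that disorder reduces the mean condensate, but it gives no critical exponents. In the related pinning models, disorder can shift the critical point \cite{DGLT} and change the exponent \cite{GT}. For stretched exponential tails, Lacoin determined when the transition stays of first order, and otherwise bounded its exponent \cite{Lacoin}. Here we treat the process of \cite{SN} without averaging. We prove that the Bose threshold is never exact, bound its error, and determine the critical exponents and the owner of the condensate. The method is to admit the energy levels one at a time, from high to low, in the spirit of strong-disorder renormalization \cite{Fisher}. We follow a tail exponent of Cram\'er-Kesten type \cite{Kesten} and show that each level lowers it by approximately that level's Bose weight.

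We start with two general facts about random renewal sequences. Fix $z=e^h>0$, let $\epsilon_1,\epsilon_2,\dots$ be independent energies with a common law of bounded support, and define
\begin{equation}\label{Z}
Z_0=1,\qquad Z_n=z\sum_{j=0}^{n-1}Z_j\,e^{-\epsilon_n(n-j)} .
\end{equation}
Put $S_n=\sum_{j\le n}Z_j$ and $M_n=\max_{j\le n}Z_j$, with limits $S$ and $M$. A superscript $(k)$ marks a quantity computed from $\epsilon_{k+1},\epsilon_{k+2},\dots$. Expanding (\ref{Z}) gives a sum over chains $0=n_0<\dots<n_l=n$, with a factor $ze^{-\epsilon_{n_i}(n_i-n_{i-1})}$ for each link. Keeping only the chains through $k$ yields
\begin{equation}\label{super}
Z_{k+n}\ge Z_kZ_n^{(k)} .
\end{equation}
If the energies are nonnegative, induction on $n\ge1$ in (\ref{Z}) gives $Z_{k+n}\le S_kZ_n^{(k)}$. Hence
\begin{equation}\label{sub}
S_{k+n}\le S_kS_n^{(k)},\qquad Z_{k+1}\le zS_k ,
\end{equation}
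with equality in the second relation when $\epsilon_{k+1}=0$.

By (\ref{super}) and the subadditive ergodic theorem \cite{Kingman68}, $n^{-1}\ln Z_n$ converges almost surely and in mean to a constant $\ab$. Also by (\ref{super}), for $\theta>0$,
\begin{equation}\label{lambda}
\lambda(\theta)=\lim_{n\to\infty}\frac{\ln\E Z_n^\theta}{n\theta}=\sup_{n\ge1}\frac{\ln\E Z_n^\theta}{n\theta} .
\end{equation}
This function is nondecreasing and at least $\ab$. Our central quantity is its inverse,
\begin{equation}
\kappa(\alpha)=\sup\{\theta>0:\lambda(\theta)\le\alpha\},
\end{equation}
with $\sup\emptyset=0$. The chain expansion shows the following.

(i) Adding $c$ to all energies lowers $\lambda$ by $c$.

(ii) $Z_n^\theta$ is convex and nonincreasing in each energy.

(iii) Raising $h$ by $c>0$ raises $\lambda$ and $\ab$ by amounts in $[0,c]$.

(iv) $\ln Z_n$ is convex in $h$. By H\"older's inequality, $1/\kappa(\alpha)$ is therefore convex in $h$, with values in $[0,\infty]$.

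\textit{Tail Bounds:} Suppose that all energies are at least $x\ge0$. A hat marks a quantity computed from the energies $\epsilon_n-x$, so that $\hat Z_n=e^{xn}Z_n$. Let $\tau$ be an independent time with $\Pr(\tau\ge n)=e^{-\theta xn}$, which is infinite if $x=0$. Then, for $y\ge1$,
\begin{align}
\lambda(\theta)\le0&\ \Rightarrow\ \Pr(\hat M_\tau>y)\le y^{-\theta},\label{tailM}\\
\lambda(\theta)>0&\ \Rightarrow\ \Pr(\hat S_\tau>y)\ge[(1+z)y]^{-\theta}.\label{tailS}
\end{align}

For (\ref{tailM}), let $U$ be the first $n$ with $\hat Z_n>y$, and put $\omega=\E[Z_U^\theta;U\le L]$. Restarting $k$ times and using (\ref{super}) and (\ref{lambda}), we get $\omega^k\le\sum_{n\le kL}\E Z_n^\theta\le kL+1$. So $\omega\le1$ for every $L$. Since $Z_U^\theta>y^\theta e^{-\theta xU}$, the claim follows.

For (\ref{tailS}), let $U$ be the first $n$ with $\hat S_n>y$, and put $\pi=\Pr(\hat S_\tau>y)$. By (\ref{sub}), $\hat S_U\le(1+z)y$. Restarting at $U$, with (\ref{sub}) and the lack of memory of $\tau$, gives $\Pr(\hat S_\tau>[(1+z)y]^k)\le\pi^k$. If $\pi<[(1+z)y]^{-\theta}$, then $\E\hat S_\tau^\theta$ is finite. But $\E\hat S_\tau^\theta\ge\Pr(\tau\ge n)\E\hat Z_n^\theta=\E Z_n^\theta$ for all $n$, so $\lambda(\theta)\le0$.

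Taking $x=0$ and letting $\theta$ tend to $\kappa=\kappa(0)$, we obtain
\begin{equation}\label{tails}
\Pr(M>y)\le y^{-\kappa},\quad \Pr(S>y)\ge[(1+z)y]^{-\kappa}.
\end{equation}
In particular $S=\infty$ almost surely if $\kappa=0$. Applied to the energies $\epsilon_n+\alpha$ with $\alpha\ge0$, this gives the second of the implications
\begin{equation}\label{crit}
\kappa(\alpha)>0\Rightarrow\ab\le\alpha,\qquad \kappa(\alpha)=0\Rightarrow\ab\ge\alpha .
\end{equation}
The first follows from $\ab\le\lambda$.

\textit{Addition of One Level:} Suppose again that all energies are at least $x$. Mark each index independently with probability $1-e^{-p}$, where $0<p\le1$, and replace the marked energies by $x$. Let $\lambda'$ belong to the new law. Take $\alpha$ with $\xi=x+\alpha>0$, and put $K=\ln[(1+z)/p]$ and $K'=\xi+\ln(1+1/z)$. Then, for every $\theta>0$,
\begin{align}
&\lambda(\theta+pe^{\theta K}/\xi)\le\alpha\notag\\
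&\qquad\Rightarrow\ \lambda'(\theta)\le\alpha+p(1+Ke^{\theta K}),\label{stepU}\\
&\lambda(\theta+pe^{-\theta K'}/\xi)>\alpha\ \text{ and }\ pK'\le\xi\notag\\
&\qquad\Rightarrow\ \lambda'(\theta)>\alpha-pK'.\label{stepL}
\end{align}
Thus the new level lowers $\kappa(\alpha)$ by about $p/(x+\alpha)$.

By (i) it is enough to treat $\alpha=0$ and $x=\xi$. With expectations under the old law, set
\[
\Phi(c)=(1-e^{-p})\sum_{n\ge0}e^{-pn-\theta(\xi+c)(n+1)}\,\E\hat S_n^\theta .
\]
Cut the new sequence after each marked index. The blocks are independent, and a block has $n$ unmarked indices with probability $(1-e^{-p})e^{-pn}$. By (\ref{sub}), such a block multiplies the running value of $\hat S$ by at most $(1+z)\hat S_n$, where $\hat S_n$ is computed inside the block. By (\ref{super}) and the equality case of (\ref{sub}), it multiplies $\hat Z$ by at least $z\hat S_n$.

If $(1+z)^\theta\Phi(c)\le1$, the renewal sequence whose weights are the terms of $(1+z)^\theta\Phi(c)$ is bounded by one. The weights of the last, incomplete block are summable. So $e^{-\theta cn}\E Z_n^\theta$ is bounded under the new law, and $\lambda'(\theta)\le c$. If $z^\theta\Phi(c)>1$, the corresponding renewal sequence grows exponentially, and $\lambda'(\theta)>c$. To evaluate $\Phi$ we use $\phi(y)=(1-e^{-y})/y=\int_0^1e^{-ys}ds$, which obeys $1\le\phi(y)/\phi(y')\le e^{y'-y}$ for $y\le y'$.

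For (\ref{stepU}), put $q=pe^{\theta K}$, $\theta'=\theta+q/\xi$ and $c=p+(q-p)/\theta$. Then $p+\theta(\xi+c-p)=\theta'\xi$. We have $\hat S_n\le(n+1)\hat M_n\le p^{-1}e^{pn}\hat M_n$. Also (\ref{tailM}), applied with $\theta'$, gives $\E\hat M_\tau^\theta\le\theta'/(\theta'-\theta)=\theta'\xi/q$. Hence
\[
(1+z)^\theta\Phi(c)\le e^{\theta K}\frac pq\,e^{-\theta(\xi+c)}\frac{\phi(p)}{\phi(\theta'\xi)}\le1 .
\]
Since $c\le p(1+Ke^{\theta K})$, this proves (\ref{stepU}).

For (\ref{stepL}), put $q=pe^{-\theta K'}$, $\theta'=\theta+q/\xi$ and $c=(q-p)/\theta$. Then $-pK'\le c<0$ and $p+\theta(\xi+c)=\theta'\xi\ge p$. By (\ref{tailS}), $\E\hat S_\tau^\theta\ge(1+z)^{-\theta}\theta'\xi/q$. Hence
\[
z^\theta\Phi(c)\ge e^{-\theta K'-\theta c}\,\frac pq\,\frac{\phi(p)}{\phi(\theta'\xi)}\ge e^{-\theta c}>1 ,
\]
which proves (\ref{stepL}).

\textit{The Competitive Process:} In the model of \cite{SN}, player $i=1,2,\dots$ enters at time $t=i$ with gain $y_i(i)=y_0$, except that the pioneer has $y_1(1)=m+y_0$. The gains evolve by
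\begin{equation}\label{model}
y_i(t+1)=a_ib(t)y_i(t),\quad b(t)=\frac{m}{\sum_{j\le t}a_jy_j(t)} .
\end{equation}
The abilities are $a_i=e^{-\beta\epsilon_i}$, with $\beta=1/T$ and independent energies of density $g$. We write $f\asymp f'$ when $f/f'$ lies between two positive constants, and assume
\begin{equation}\label{g}
g(\epsilon)\asymp\epsilon^{\sigma-1}\ \text{ on }(0,\epsilon_{\max}],\qquad \sigma>1,
\end{equation}
with $g=0$ elsewhere. Put $N=m/y_0$ and $z=1/N$, and define the Bose integral
\begin{equation}
I(\alpha)=\int\frac{g(\epsilon)\,d\epsilon}{e^{\beta\epsilon+\alpha}-1},\qquad N_B=I(0).
\end{equation}
The prediction of \cite{SN} is that the chemical potential $-\langle\ln b\rangle$, a time average, solves $I(\alpha)=N$ when $N<N_B$, and that condensation occurs when $N>N_B$.

To connect (\ref{model}) with (\ref{Z}), extend the abilities to all integer times and define
\[
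Z(s,s)=1,\qquad Z(s,t)=z\sum_{s\le i<t}Z(s,i)\,a_i^{t-i}.
\]
The constraint $\sum_{i<t}y_i(t)=m$ gives, by induction, $\prod_{s<t}b(s)^{-1}=(N+1)Z(1,t)$ for $t\ge2$. The share of player $i<t$ is therefore
\begin{equation}\label{share}
y_i(t)/m=z\,a_i^{t-i}Z(1,i)/Z(1,t).
\end{equation}
Read backward in time, $Z(t-n,t)$ is the sequence (\ref{Z}) with energies $\beta\epsilon_{t-n}$. By the subadditive ergodic theorem, the chemical potential thus exists almost surely and equals $\ab$. Since $Z(1,t)\ge Z(1,i)za_i^{t-i}$ for each $i<t$, we have $\ab\ge0$.

Our main result is that, at every fixed $T>0$, there is a threshold $N_c>0$ with the following three properties.

(I) \textit{Threshold.} We have $\ab>0$ for $N<N_c$ and $\ab=0$ for $N\ge N_c$. Moreover
\begin{equation}\label{resI}
N_B-1\le N_c<N_B ,
\end{equation}
and $N\le I(\ab)\le N+1$ for all $N<N_c$.

(II) \textit{Exponent.} As $N\uparrow N_c$, we have $N_B-I(\ab)\asymp N_c-N$. Equivalently,
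\begin{equation}\label{resII}
\ab\asymp\begin{cases}
(N_c-N)^{1/(\sigma-1)}, & 1<\sigma<2,\\
(N_c-N)/|\ln(N_c-N)|, & \sigma=2,\\
N_c-N, & \sigma>2.
\end{cases}
\end{equation}

(III) \textit{Condensate.} If $N\le N_c$, the mean total share of the players older than $L$ tends to zero as $L\to\infty$, uniformly in $t$. If $N>N_c$, the share of the ablest of the players $1,\dots,t-1$ converges in law to $X=1/S>0$. The mean total share of all other players older than $L$ tends to zero as $t\to\infty$ and then $L\to\infty$. As $N\downarrow N_c$, with $\kappa=\kappa(0)$,
\begin{equation}\label{resIII}
\kappa\asymp\E X\asymp N-N_c,\qquad \Pr(X<e^{-y/\kappa})\to e^{-y}
\end{equation}
for every $y>0$.

We obtain no closed form for $N_c$ or for the amplitudes in (\ref{resII}) and (\ref{resIII}). In the proofs we absorb $\beta$ into the energies, which preserves (\ref{g}).

\textit{The Bose Inequalities:} If $I(\alpha)\le N$, then $z\sum_{k\ge1}\E e^{-(\epsilon+\alpha)k}\le1$. Induction in (\ref{Z}) gives $\E Z_n\le e^{\alpha n}$, so
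\begin{equation}\label{annealed}
I(\alpha)\le N\ \Rightarrow\ \ab\le\lambda(1)\le\alpha .
\end{equation}
We now show that $I(\alpha)\ge N+1$ with $\alpha>0$ implies $\ab\ge\alpha$. Since $I$ is continuous, the two implications give $I(\ab)\ge N$ when $\ab>0$, and $I(\ab)\le N+1$ always.

Put $a(\epsilon)=e^{-\epsilon-\alpha}$, and let $\Gamma$ be an independent gamma random measure with
\[
\E e^{-\int v\,d\Gamma}=\exp\Big[-\int d\epsilon\,g\,\frac{a}{1-a}\ln(1+v)\Big]
\]
for $v\ge0$. Its total mass $|\Gamma|$ is a gamma variable of shape $I(\alpha)$ and is independent of $\Gamma/|\Gamma|$ \cite{Ferguson}. (Such independence also underlies the solvable matrix products of \cite{CL}.) In particular $\E|\Gamma|^{-1}=1/(I(\alpha)-1)\le z$.

The functions $v_n=\sum_{j\le n}Z_je^{-\alpha j}a^{n-j}$ obey $v_{n+1}=av_n+zv'$, where $v'$ is the number $a(\epsilon_{n+1})v_n(\epsilon_{n+1})$. Fix $v_n$, and let $\zeta$ be an independent exponential variable of mean one. Given $\Gamma/|\Gamma|$, the ratio $\zeta/|\Gamma|$ has mean at most $z$. So Jensen's inequality gives
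\[
\E\ln\int v_{n+1}d\Gamma\ge\E\ln Y,\qquad Y=\int av_n\,d\Gamma+\zeta v' .
\]
For $s>0$ put $w=\int d\epsilon\,g\,sav_n/(1+sav_n)$. Then $\E e^{-s\zeta v'}=1-w$, and $\ln(1+y)\le y$ gives
\[
\int d\epsilon\,g\,\frac{a}{1-a}\ln\frac{1+sv_n}{1+sav_n}\le w .
\]
Hence $\E e^{-sY}/\E e^{-s\int v_nd\Gamma}\le e^w(1-w)\le1$. Since $\ln y=\int_0^\infty(e^{-s}-e^{-sy})ds/s$, it follows that $\E\ln\int v_nd\Gamma$ is nondecreasing in $n$. But $v_0=1$ and $v_n\le e^{-\alpha n}S_n$. Thus $\E\ln S_n\ge\alpha n$, and $\ab\ge\alpha$.

\textit{Sensitivity to the Chemical Potential:} Let $P_\delta$ be the law of $\epsilon$ conditioned on $\epsilon>\delta$, with associated functions $\lambda_\delta$ and $\kappa_\delta$. By (ii) and (\ref{lambda}), $\lambda_\delta$ increases to $\lambda_0$ as $\delta\downarrow0$. From here on $h$ ranges over a bounded interval, $\delta$ is sufficiently small, and $C$ denotes constants independent of both. Define
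\[
\nu_\delta=\int_0^\delta\frac{g\,d\epsilon}{\epsilon}\asymp\delta^{\sigma-1},\qquad
\mu_\delta=\int_\delta^{\epsilon_{\max}}\frac{g\,d\epsilon}{\epsilon^2}\ge\frac{\delta^{\sigma-2}}{C}.
\]
There is a constant $A$ such that, for $|\alpha|\le\delta/4$ and $\delta^{2\sigma+2}\le c\le\delta/A$,
\begin{equation}\label{lip}
\kappa_\delta(\alpha)\ge\min\{\kappa_\delta(\alpha+c)-A\mu_\delta c,\ 4\nu_\delta\}.
\end{equation}

We prove this by a change of measure combined with H\"older's inequality, a device familiar from pinning models \cite{DGLT}. Let $Q$ have density $1+f$ with respect to $P_\delta$, where $f=Bc(\epsilon^{-1}-\E_\delta\epsilon^{-1})$. Obtain $Q'$ from $Q$ by adding the level $x=\delta/2$ with $p=Bc\delta^{\sigma-1}$. For a large enough constant $B$ we claim that
\begin{equation}\label{order}
\E_{Q'}(y-\epsilon)_+\ge\E_\delta(y-\epsilon+3c)_+\quad\text{for all }y .
\end{equation}
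Take $A\ge\max(12,2B)$. The right side vanishes for $y\le3\delta/4$. For larger $y$ it exceeds $\E_\delta(y-\epsilon)_+$ by at most $Cc\bar y^\sigma$, where $\bar y=\min(y,\epsilon_{\max})$. The left side exceeds the same quantity by at least
\[
(1-e^{-p})\delta/4+Bc\,\mathrm{Cov}_\delta\big(\epsilon^{-1},(y-\epsilon)_+\big).
\]
The first term is at least $Bc\delta^\sigma/8$, which suffices for $\bar y\le8\delta$. The covariance is half the mean product of the increments of two decreasing functions between two independent energies, so it is nonnegative. That product is at least $1/2$ when one energy is below $\bar y/4$ and the other is above $\bar y/2$. For $\bar y\ge8\delta$ the covariance is therefore at least $\bar y^\sigma/C$, and (\ref{order}) follows.

Up to a constant, every convex nonincreasing function on a bounded interval is a positive mixture of the functions $(y-\epsilon)_+$. Replacing one energy at a time, (i), (ii) and (\ref{order}) give
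\begin{equation}\label{chain1}
\lambda_\delta(\theta)+3c\le\lambda_{Q'}(\theta).
\end{equation}

Now let $0<\theta\le4\nu_\delta$, $\theta_1=\theta+A_1\mu_\delta c$ and $\theta_2=\theta_1+A_2\mu_\delta c$, and suppose $\lambda_\delta(\theta_2)\le\alpha+c$. H\"older's inequality with $k=\theta_2/(\theta_2-\theta_1)$ gives
\[
\lambda_Q(\theta_1)\le\lambda_\delta(\theta_2)+\frac{\ln\E_\delta(1+f)^k}{k\theta_1}.
\]
We have $|f|\le Bc/\delta$ and $\nu_\delta\le C\delta\mu_\delta$. So $k|f|\le1/2$ if $A_2$ and then $A$ are large. Taylor's formula then gives $\E_\delta(1+f)^k\le1+k(k-1)\E_\delta f^2$, with $\E_\delta f^2\le2B^2c^2\mu_\delta$. Since $(k-1)/\theta_1=1/(A_2\mu_\delta c)$, we get $\lambda_Q(\theta_1)\le\alpha+2c$ if $A_2\ge2B^2$.

Apply (\ref{stepU}) to $Q$ at the value $\alpha+2c$. Here $\xi\ge\delta/4$ and $K\le C\ln(1/\delta)$. Hence $\theta K\le1$ and $p(1+Ke^{\theta K})\le c$. Also $pe^{\theta K}/\xi\le A_1\mu_\delta c$ for a constant $A_1$ that depends only on $B$ and $g$. We obtain $\lambda_{Q'}(\theta)\le\alpha+3c$, and so $\lambda_\delta(\theta)\le\alpha$ by (\ref{chain1}). This proves (\ref{lip}) for $A\ge A_1+A_2$.

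\textit{Lowering the Cutoff:} Put $\gamma=\min(\sigma-1,1)/10$ and
\[
r_\delta=\delta^{\sigma-1+2\gamma},\qquad s_\delta=\delta^{\sigma-2\gamma}.
\]
Then $\mu_\delta s_\delta\le r_\delta\ll\nu_\delta$, and $c=s_\delta$ is allowed in (\ref{lip}). Fix $\rho\in[0,1)$, on which constants may depend. Let $0\le\delta'\le\delta/2$, $|\alpha|\le\delta/8$ and $\alpha\ge-\rho\delta'$, and write
\[
J=\int_{\delta'}^{\delta}\frac{g\,d\epsilon}{\epsilon+\alpha}\le C\nu_\delta .
\]
Then
\begin{equation}\label{flowU}
\kappa_{\delta'}(\alpha)\ge\min\{\kappa_\delta(\alpha),3\nu_\delta\}-J-Cr_\delta .
\end{equation}
If in addition $\delta'=0$ and $\kappa_\delta(\alpha)\le3\nu_\delta$, then
\begin{equation}\label{flowL}
\kappa_0(\alpha)\le\big(\kappa_\delta(\alpha)-J+Cr_\delta\big)_+ .
\end{equation}

To see this, take levels $x_k=\delta e^{-k\eta}$. Choose $\eta\in[\delta^{2\gamma}/2,\delta^{2\gamma}]$ so that $\delta'=x_L$, with $L=\infty$ if $\delta'=0$. Define $p_k$ by $e^{-p_k}=\Pr(\epsilon>x_k)/\Pr(\epsilon>x_{k+1})$, so that
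\[
p_k=[1+O(\delta^\sigma)]\int_{x_{k+1}}^{x_k}g\,d\epsilon\asymp\eta x_k^\sigma .
\]
By (ii), $\lambda_{x_{k+1}}$ lies between the two functions obtained from $P_{x_k}$ by adding, with parameter $p_k$, the level $x_k$ or the level $x_{k+1}$.

Put $\Theta=\delta^{\sigma-1-\gamma}\gg\nu_\delta$. The constants of (\ref{stepU}) obey $K_k\le C\ln(1/x_k)$, whence
\[
1+K_ke^{\Theta K_k}\le x_k^{-\gamma},\qquad e^{\Theta K_k}-1\le\Theta x_k^{-\gamma}.
\]
The accumulated shifts are
\[
c_k=\sum_{k\le i<L}p_ix_i^{-\gamma}\le Cx_k^{\sigma-\gamma}\le C\delta^{2\gamma}x_k ,
\]
and $c_0\le s_\delta$. Let $\xi_k=x_{k+1}+\alpha-c_k$ and $d_k=p_ke^{\Theta K_k}/\xi_k$. For $\epsilon\in[x_{k+1},x_k]$ we have $\xi_k=(\epsilon+\alpha)[1+O(\delta^{2\gamma})]$. Therefore
\[
\sum_{k<L}d_k\le J+C\delta^{2\gamma}\nu_\delta+C\Theta\delta^{\sigma-1-\gamma}\le J+Cr_\delta .
\]
For $0<\theta\le4\nu_\delta$ set $\theta_k=\theta+\sum_{k\le i<L}d_i$, which is at most $\Theta$. By (\ref{stepU}),
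\[
\lambda_{x_k}(\theta_k)\le\alpha-c_k\ \Rightarrow\ \lambda_{x_{k+1}}(\theta_{k+1})\le\alpha-c_{k+1}.
\]
Thus $\lambda_\delta(\theta+J+Cr_\delta)\le\alpha-s_\delta$ implies $\lambda_{\delta'}(\theta)\le\alpha$. If $L=\infty$, we use $\lambda_{x_k}\uparrow\lambda_0$ here. Removing the shift $s_\delta$ by (\ref{lip}) gives (\ref{flowU}).

For (\ref{flowL}), stop instead at the first $L$ with $x_L\le\delta^2$. The levels below $x_L$ contribute at most $C\delta^{2\sigma-2}\le Cr_\delta$ to $J$. Take $\xi_k=x_k+\alpha+c_k$ and $d_k=p_ke^{-\Theta K_k'}/\xi_k$, where the $K_k'$ are bounded. The same estimates give $\sum_{k<L}d_k\ge J-Cr_\delta$. By (\ref{stepL}), $\lambda_{x_k}(\theta_k)>\alpha+c_k$ implies the same inequality for $k+1$. Since $\lambda_0\ge\lambda_{x_L}$, we find $\lambda_0(\theta)>\alpha$ whenever $\theta+J-Cr_\delta>\kappa_\delta(\alpha+s_\delta)$. By (\ref{lip}), $\kappa_\delta(\alpha+s_\delta)\le\kappa_\delta(\alpha)+Ar_\delta$, and (\ref{flowL}) follows.

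\textit{The Critical Point:} We now display the dependence on $h$ by writing $\kappa_\delta(h,\alpha)$. Define
\[
h_c=\sup\{h:\kappa_0(h,0)>0\},\qquad N_c=e^{-h_c},
\]
and put $h_B=-\ln N_B$. By (\ref{annealed}), $\kappa_\delta(h_B,0)\ge1$ for all $\delta\ge0$, so $h_c\ge h_B$. The chain that visits every index gives $\ab\ge h-\E\epsilon$, so $h_c$ is finite. By (\ref{crit}) and (iii), $\ab=0$ for $h\le h_c$.

For $h>h_c$, (\ref{flowU}) gives $\kappa_\delta(h,0)\le\nu_\delta+Cr_\delta$. For $h<h_c$, (\ref{flowL}) gives $\kappa_\delta(h,0)\ge\nu_\delta-Cr_\delta$. By (iii), $\kappa_\delta(h+s_\delta,s_\delta)\ge\kappa_\delta(h,0)$, and then (\ref{lip}) yields
\begin{equation}\label{cont}
\kappa_\delta(h+s_\delta,0)\ge\min\{\kappa_\delta(h,0)-Ar_\delta,\ 4\nu_\delta\}.
\end{equation}
Using this at $h=h_c-s_\delta$ and at $h=h_c$, we obtain
\begin{equation}\label{k}
k_\delta\equiv\kappa_\delta(h_c,0)=\nu_\delta+O(r_\delta).
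\end{equation}
In particular $k_\delta\to0$. Hence $\kappa_0(h_c,0)=0$ and $h_c\neq h_B$. With the Bose inequalities, this proves (\ref{resI}).

To find the exponents we need the slope of $\kappa_\delta$ in $h$. The estimate (\ref{flowU}) cannot be differentiated, but convexity carries secant slopes from one scale to the next. Let $\delta$ run through the powers of $1/2$ and put $w_\delta=\delta^{\sigma-1+\gamma}$. Then $r_\delta\ll w_\delta\ll k_\delta$ and $w_\delta^2/k_\delta\asymp r_\delta$. We construct numbers $u_\delta^\pm\asymp w_\delta$ with
\begin{equation}\label{sec}
\kappa_\delta(h_c\pm u_\delta^\pm,0)\ge k_\delta\mp w_\delta .
\end{equation}
At one fixed small $\delta$ we may take $u^+_\delta=s_\delta$, by (\ref{cont}), and $u^-_\delta=h_c-h_B$. Suppose (\ref{sec}) holds at $\delta$. For $0<\varrho<1$, the convexity (iv) gives
\begin{align*}
\kappa_\delta(h_c\pm\varrho u_\delta^\pm,0)&\ge\Big[\frac{1-\varrho}{k_\delta}+\frac{\varrho}{k_\delta\mp w_\delta}\Big]^{-1}\\
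&\ge k_\delta\mp\varrho w_\delta-w_\delta^2/k_\delta .
\end{align*}
Now use (\ref{flowU}) with $\delta'=\delta/2$, for which $J=\nu_\delta-\nu_{\delta/2}$, together with (\ref{k}):
\[
\kappa_{\delta/2}(h_c\pm\varrho u_\delta^\pm,0)\ge k_{\delta/2}\mp\varrho w_\delta-C_1r_\delta .
\]
The choice $\varrho=(w_{\delta/2}\mp C_1r_\delta)/w_\delta$ lies in $(0,1)$. It gives (\ref{sec}) at $\delta/2$, with $u_{\delta/2}^\pm=\varrho u_\delta^\pm$. Each step multiplies $u_\delta^\pm/w_\delta$ by $1+O(\delta^\gamma)$. The product of these factors converges to a positive limit, so $u_\delta^\pm\asymp w_\delta$.

Let $u_\delta=\min(u_\delta^+,u_\delta^-)$ and $0<|u|\le u_\delta$. By convexity, the secant slope of $1/\kappa_\delta(\cdot,0)$ between $h_c$ and $h_c+u$ lies between its secant slopes on $[h_c-u_\delta^-,h_c]$ and on $[h_c,h_c+u_\delta^+]$. By (\ref{sec}), the former is at least $k_\delta^{-2}/C$ and the latter is at most $Ck_\delta^{-2}$. Since $|u|\ll k_\delta$, we conclude that
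\begin{equation}\label{slope}
\frac{k_\delta-\kappa_\delta(h_c+u,0)}{u}\asymp1\qquad(0<|u|\le u_\delta).
\end{equation}

\textit{Critical Exponents:} Given a small $u>0$, take the smallest $\delta$ in our sequence with $u\le u_\delta$. Then $u\asymp w_\delta\gg r_\delta$. On the condensed side, (\ref{flowU}), (\ref{flowL}), (\ref{k}) and (\ref{slope}) give
\begin{equation}\label{kappa}
\kappa_0(h_c-u,0)=\kappa_\delta(h_c-u,0)-\nu_\delta+O(r_\delta)\asymp u .
\end{equation}

On the other side, let $h=h_c+u$ and
\[
\Delta(\alpha)=N_B-I(\alpha)\asymp\int\frac{\alpha\,g\,d\epsilon}{\epsilon(\epsilon+\alpha)} .
\]
This is of order $\alpha^{\sigma-1}$, $\alpha\ln(1/\alpha)$ or $\alpha$, according as $\sigma<2$, $\sigma=2$ or $\sigma>2$. For a constant $D>0$, choose $\alpha$ with $\Delta(\alpha)=Du$. In all three cases $\delta^{2\sigma+2}\le\alpha\le\delta^{1+\gamma/2}$ once $u$ is small. With $\delta'=0$ we have
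\[
\nu_\delta-J=\int_0^\delta\frac{\alpha\,g\,d\epsilon}{\epsilon(\epsilon+\alpha)}\le CDu,\qquad \mu_\delta\alpha\le CDu ,
\]
where $C$ does not depend on $D$. By (\ref{lip}), (\ref{k}) and (\ref{slope}),
\[
\kappa_\delta(h,\alpha)\le\nu_\delta-u/C+CDu .
\]
For small $D$, (\ref{flowL}) therefore gives $\kappa_0(h,\alpha)=0$, and $\ab\ge\alpha$ by (\ref{crit}). This is the lower bound in (\ref{resII}). It also shows that $\ab>0$ for all $h>h_c$, which completes (I).

For $\sigma>2$ the upper bound $\ab\le u$ follows from (iii). For $\sigma\le2$, the inequality $\alpha\le\delta^{1+\gamma/2}$ implies
\[
\nu_\delta-J\ge\frac\alpha2\int_\alpha^\delta\frac{g\,d\epsilon}{\epsilon^2}\ge\frac{Du}{C}.
\]
Also $\kappa_\delta(h,\alpha)\ge\kappa_\delta(h,0)\ge\nu_\delta-Cu$. For large $D$, (\ref{flowU}) gives $\kappa_0(h,\alpha)>0$, and so $\ab\le\alpha$. Since $u\asymp N_c-N$, this proves (II).

\textit{Size of the Condensate:} The bounds (\ref{tails}) control $M$ from above and $S$ from below, so we must compare the two. Suppose that the energies are nonnegative, that $\kappa=\kappa(0)>0$, and that for some $\vartheta\in(0,1)$ and $\epsilon_*>0$,
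\begin{equation}\label{Omega}
\Omega=z^\vartheta\,\E[(e^\epsilon-1)^{-\vartheta};\epsilon\ge\epsilon_*]>1 .
\end{equation}
Then
\begin{equation}\label{sum}
\E\frac SM\le\E\sum_{n\ge0}\Big(\frac{Z_n}{M_n}\Big)^{\vartheta}\le C\Big(1+\frac1\kappa\Big),
\end{equation}
where $C$ depends only on $\vartheta$, $\epsilon_*$, a positive lower bound for $\Omega-1$, and an upper bound for $z$. Because $h_c>h_B$, condition (\ref{Omega}) holds for our process uniformly near $h_c$.

The first inequality is immediate. For the second, set $Z_n=0$ for $n<0$. Equation (\ref{Z}) writes $Z_n$ as $z/(e^{\epsilon_n}-1)$ times an average of the $Z_{n-k}$, with weights $(1-e^{-\epsilon_n})e^{-\epsilon_n(k-1)}$. By concavity,
\[
\E[Z_n^\vartheta1_{\epsilon_n\ge\epsilon_*}\mid\epsilon_1,\dots,\epsilon_{n-1}]\ge\sum_{k=1}^L\omega_kZ_{n-k}^\vartheta ,
\]
with deterministic $\omega_k\ge0$ whose sum obeys $\Omega_L\ge\Omega(1-e^{-\epsilon_*L})$. Choose $L$ so that this lower bound exceeds one.

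Let $U$ and $U'$ be the first times at which $M_n\ge e^l$ and $M_n\ge e^{l+1}$, both truncated at a finite horizon. Put $H=\sum_{U\le n<U'}Z_n^\vartheta$ and $\pi=\Pr(U<U')$. Sum the last inequality over $U<n\le U'$ and take expectations. If $U<U'$ and $\epsilon_{U'}\ge\epsilon_*$, then $Z_{U'}\le ze^{l+1}/(e^{\epsilon_*}-1)$. So the left side is at most $\E H+Ce^{l\vartheta}\pi$. The right side is at least $\Omega_L(\E H-Le^{(l+1)\vartheta}\pi)$. Hence, by (\ref{tails}),
\[
e^{-l\vartheta}\E H\le C\pi\le C\Pr(M\ge e^l)\le Ce^{-\kappa l}.
\]
Removing the horizon and summing over $l\ge0$ gives (\ref{sum}).

By (\ref{tails}), (\ref{sum}) and monotonicity in $h$, $S$ is finite almost surely for every $h<h_c$. As $h\uparrow h_c$, (\ref{kappa}) gives $\kappa\asymp N-N_c$, and (\ref{sum}) gives $\kappa\,\E\ln(S/M)\to0$. The two bounds (\ref{tails}) then yield the exponential law in (\ref{resIII}).

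For the mean of $X=1/S$, define $\psi(q)=\E[q/(1+q(S-1))]$ for $0<q\le1$. This function is increasing, and $\psi(1)=\E X$. By (\ref{tails}), $\Pr(S\le y)\le\kappa\ln[(1+z)y]$, so
\begin{equation}\label{psi}
\psi(q)\le q\,\E\min\Big(1,\frac1{qS}\Big)\le\kappa q\Big(1+\ln\frac{1+z}q\Big).
\end{equation}
Thus $\E X\le C\kappa$. Conversely, (\ref{super}) gives $S\ge S_n+Z_n(S^{(n)}-1)$, where $S^{(n)}$ is a copy of $S$ independent of $(Z_n,S_n)$. With $q_n=Z_n/S_n\le Z_n/M_n$, we get
\[
1=\E\sum_nZ_n/S\le\E\sum_n\psi(q_n).
\]
Put $\chi=(1-\vartheta)/2$. Interpolating between $\psi(q)\le\E X$ and (\ref{psi}) gives $\psi(q)\le C(\E X)^\chi\kappa^{1-\chi}q^\vartheta$. Then (\ref{sum}) yields $1\le C(\E X/\kappa)^\chi$. This proves (\ref{resIII}).

\textit{Owner of the Condensate:} Split each chain in $Z(1,t)$ at its first point $s\ge t-L$. For $t\ge L+2$ this gives
\[
Z(1,t)\ge\sum_{i<t-L}Z(1,i)za_i^{t-i}\sum_{s=t-L}^tZ(s,t).
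\]
The last sum has the law of $S_L$. By (\ref{share}), the players older than $L$ have mean total share at most $\E(1/S_L)$. If $N\le N_c$, then $\kappa_0(h,0)=0$ and $S=\infty$, so this bound tends to zero.

Now let $h<h_c$ and fix $\rho<1$. We first show that the variables
\begin{equation}\label{tight}
\sum_{j\ge0}e^{\rho\delta'j}Z_j\ \text{ under }P_{\delta'}\ \text{ are tight as }\delta'\to0 .
\end{equation}
By monotonicity we may assume $h>h_B$. Fix a small $\delta$ with $4\nu_\delta\le\kappa_0(h,0)$. Then $\kappa_\delta(h,-s_\delta)\ge3\nu_\delta$ by (\ref{lip}). Apply (\ref{flowU}) with $\alpha=-\rho\delta'$. Since $J\to\nu_\delta$ as $\delta'\to0$, we get $\kappa_{\delta'}(h,-\rho\delta')\ge\nu_\delta$ for all small $\delta'$. Now apply (\ref{tails}) and (\ref{sum}) to the law $P_{\delta'}$ lowered by $\rho\delta'$, for which (\ref{Omega}) holds uniformly. This gives (\ref{tight}).

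Let $i$ be the ablest of the players $1,\dots,t-1$, with energy $x$ and age $n=t-i$. Fix a small $\eta>0$, and put $x'=(1+\eta/2)x$ and $\delta'=(1+\eta)x$. By (\ref{g}), for large $t$ the following hold together with probability at least $1-C\sqrt\eta$: $n\ge\eta t$, $\eta\le tx^\sigma\le\eta^{-1/2}$, and all the other energies exceed $\delta'$. Given this event, $i$ and $x$, the other energies are independent with law $P_{\delta'}$. Write $Z_j=Z(t-j,t)$. By (\ref{tight}), $S'=\sum_{j<n}e^{x'j}Z_j$ is tight on this event.

The chains through $i$ contribute $zZ(1,i)\sum_{j<n}e^{-x(n-j)}Z_j$ to $Z(1,t)$. The chains that jump over $i$ contribute at most $Z(1,i)\sum_{j<n}e^{-x'(n-j)}Z_j$, because every earlier player has energy above $x'$. By (\ref{share}),
\[
0\le\frac m{y_i(t)}-\sum_{j<n}e^{xj}Z_j\le z^{-1}e^{-(x'-x)n}S' .
\]
The right side tends to zero in probability, since $xn\ge\eta t(\eta/t)^{1/\sigma}\to\infty$. H\"older's inequality gives
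\[
\sum_{L<j<n}e^{xj}Z_j\le (S')^{x/x'}\Big(\sum_{j>L}Z_j\Big)^{1-x/x'} .
\]
This is small in probability for large $L$, uniformly in $t$, because $x/x'<1$ is fixed and $S<\infty$. For $j\le L$ we have $e^{xj}\to1$. Since $\eta$ is arbitrary,
\begin{equation}\label{leader}
m/y_i(t)-\Sigma_t\to0\ \text{ in probability},
\end{equation}
where $\Sigma_t=\sum_{s\le t}Z(s,t)$ has the law of $S$. So the ablest player's share converges in law to $X$.

For fixed $k$, the ablest player is the same at times $t-k$ and $t$ with probability tending to one, and $a_i^k\to1$. Using (\ref{share}) and (\ref{leader}) at both times, the player of age $k$ has share $za_{t-k}^k\Sigma_{t-k}/\Sigma_t+o(1)$ in probability. Splitting chains at their last link gives
\[
\Sigma_t=1+z\sum_{k\ge1}a_{t-k}^k\Sigma_{t-k}.
\]
Thus these limiting shares and $1/\Sigma_t$ add up to one, and nothing remains for the other old players. This completes (III).

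\textit{Critical Temperature:} The chain expansion shows that $\ab$ is jointly convex in $(h,\beta)$ and nonincreasing in $\beta$. So $h_c(\beta)$ is concave and nondecreasing. By (\ref{resI}) it ranges from $-\infty$ to $\infty$, and hence it is continuous and strictly increasing. For each $N$ there is therefore a unique $T_c$ such that the process condenses exactly when $T<T_c$. If $T_B(N)$ denotes the solution of $N_B=N$, then
\begin{equation}
T_B(N)<T_c\le T_B(N+1).
\end{equation}
For the density $g=\sigma\epsilon^{\sigma-1}/\epsilon_{\max}^\sigma$ used in \cite{SN}, the inequalities $1/y-1/2<1/(e^y-1)<1/y$ give
\begin{equation}
N<\frac{T_c}{\epsilon_{\max}(1-\sigma^{-1})}<N+\frac32
\end{equation}
for every $N$. The large-$N$ estimate of \cite{SN} is thus a strict lower bound, and its relative error is less than $3/(2N)$.

\textit{Application to Genetics:} Read as a model of an asexual population without genetic drift, (\ref{model}) introduces one new strain per generation at mutation rate $1/(N+1)$. Kingman's model condenses below the rate $1/(N_B+1)$. By (\ref{resI}), the critical rate here is strictly larger, and at most $1/N_B$. So there is always a range of mutation rates at which a superior strain dominates although the averaged theory allows no condensate. By (III), the dominant strain at a given late time is, with high probability, the holder of the ability record. It is still dominant at time $ct$, for $c>1$, with limiting probability $1/c$, which is the chance that no new record arrives in between. This gives the punctuated equilibria of \cite{SN} a law that is independent of $g$, $T$ and $N>N_c$. Record dynamics of this kind also appear in finite populations with rare mutations \cite{PK}. We have not treated the variant of \cite{SN} with several mutants per step.

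\textit{Application to Ecology and Economy:} Result (III) is a precise form of competitive exclusion. Above the threshold, one old species or firm coexists with a changing population of recent entrants, and all other old competitors together hold a vanishing share. This differs from reinforced branching processes such as the Bianconi-Barab\'asi tree, where condensation can occur with no single family holding a finite fraction \cite{DMM}. Close to the threshold, however, the leader's position is very uneven. Its mean share is of order $N-N_c$, as in a Bose gas, but at a typical time the logarithm of its share is of order $-1/(N-N_c)$. The mean is produced by rare periods of dominance, so a single snapshot of a nearly critical market would usually show no sign of the condensate.

\end{document}
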